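\documentclass[prd,aps,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\ga}{\gamma}
\newcommand{\Om}{\Omega}
\newcommand{\Si}{\Sigma}
\newcommand{\Th}{\Theta}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{A sharp `hair' theorem in string cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask how much shear can be removed by matter and spatial curvature during pre-big-bang inflation. Under an explicit condition on the initial data, we prove a lower bound on the ratio of shear to expansion which holds for all later times. It applies to every homogeneous space of dimension $d\ge3$, and to arbitrary matter with dominant energy and mean pressure at least $\ga\rho$, where $\ga>-1/\sqrt d$. The criterion is optimal: in Bianchi type I the bound is positive exactly when no such matter can isotropize the universe. We also prove that these solutions converge to Kasner solutions, without using any equation of motion for the matter.
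\end{abstract}

\maketitle

Wald's no hair theorem \cite{wald} states that a positive cosmological constant drives an initially expanding Bianchi universe to isotropy, with a restriction on the initial curvature in type IX. Much of its force comes from its weak hypotheses. The matter need only obey energy conditions, and the initial state need not be close to the final one.

In the pre-big-bang scenario \cite{PBB} the kinetic energy of the dilaton takes the place of the cosmological constant. Kunze and Durrer \cite{KD} argued that the shear then survives. They considered diagonal Bianchi class A models with a non-tilted perfect fluid, and dropped the fluid and the spatial curvature from the equations. This leaves the Kasner solutions, on which the ratio of shear to expansion is constant. They then checked the approximation close to these solutions. Related conclusions were reached for spherical inhomogeneities \cite{chiba} and for gravitational waves \cite{BD}.

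Rigorous results have since been obtained in the Einstein frame, where the dilaton acts as a stiff fluid. When this fluid is the only source, convergence at the singularity is known for Bianchi class A \cite{rin}, for class B \cite{rad} and for the exceptional type VI$_{-1/9}$ \cite{og}. Scalar potentials have been included for class A \cite{rin2}. Without symmetry there are theorems for data which already lie in the Kasner regime \cite{FRS,OPR}. For models with additional tilted fluids, the dominance of the stiff fluid and the local attractors are studied in \cite{CH,SU}.

All these works use a specific matter model. But anisotropic stress is a source for the shear, and viscous stress has been proposed as a way to isotropize a contracting universe \cite{gan}. To our knowledge no counterpart of Wald's theorem has been given, that is, no bound on the surviving shear which rests on energy conditions alone.

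Theorem~\ref{t1} below is such a bound. It is explicit and involves no approximation. Theorem~\ref{t3} shows that the range of data for which it is positive cannot be enlarged, and that the restriction on the pressure cannot be weakened. Theorems~\ref{t2} and \ref{t5} extend convergence to Kasner solutions to general matter, in the string frame and in general relativity. Theorem~\ref{t4} shows, for a perfect fluid, that isotropization requires fine tuning even where the bound gives no information.

\medskip

We begin with two algebraic properties of the Ricci tensor of a homogeneous space. The metric is
\[
ds^2=-dt^2+h(t),
\]
where $h(t)$ is an invariant metric on $G/H$, $H$ is compact and $d=\dim G/H\ge3$. This includes all Bianchi models and the Kantowski--Sachs models. The metric need not be diagonal. The expansion tensor is $K=\frac12h^{-1}\dot h$, the expansion is $\theta=\tr K$, and the shear is $\sigma=K-\theta/d$. A subscript $0$ denotes the value at the initial time $t_0$.

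Fix an $\mathrm{Ad}(H)$-invariant splitting $\mathfrak g=\mathfrak h\oplus\mathfrak m$. We write tensors as matrices in an orthonormal frame $e_i$ of $\mathfrak m$ which is transported by $\dot e_i=-Ke_i$. For a symmetric matrix $X$ we put $|X|^2=\tr X^2$, and $\|X\|$ is the largest modulus of an eigenvalue. The trace-free part is $X^\circ$. Matrix inequalities are meant in the sense of quadratic forms, and a number stands for that multiple of the identity.

Let $c_{ijk}=h([e_i,e_j]_{\mathfrak m},e_k)$, $|c|^2=\sum c_{ijk}^2$ and $Z_i=\sum_kc_{ikk}$. Let $B$ be the Killing form of $\mathfrak g$, restricted to $\mathfrak m$. The Ricci tensor of $h$ is $\Ric=-A-\frac12B$, where in any orthonormal frame (\cite{besse}, Corollary 7.38)
\begin{equation}
A_{11}=\frac12\sum_{j,k}c_{1jk}^2-\frac14\sum_{j,k}c_{jk1}^2+\sum_jZ_jc_{j11},
\qquad \tr A=\frac14|c|^2+|Z|^2 . \label{A}
\end{equation}
The terms $c_{j11}^2$ cancel between the first two sums. What remains of these sums is bounded in modulus by $\frac14|c|^2-\frac12\sum_jc_{j11}^2$. The third sum is bounded by $\frac12|Z|^2+\frac12\sum_jc_{j11}^2$. Since $e_1$ can be any unit vector, $\|A\|\le\tr A$.

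Split $B=B_+-B_-$ into its positive and negative parts with respect to $h(t_0)$. The forms $B_\pm\ge0$ are invariant, and we keep them fixed in time. With $\mathcal U=A+\frac12B_+$ and $\mathcal B=\frac12B_-$ we have the first property,
\begin{equation}
\Ric=-\mathcal U+\mathcal B,\qquad \|\mathcal U\|\le\tr\mathcal U,\qquad \mathcal B\ge0 . \label{split}
\end{equation}
In Bianchi types I to VI the Killing form is non-negative, so $\mathcal B=0$.

The second property is that the scalar curvature $R$ of $h$ obeys
\begin{equation}
R\le\sqrt{2D(\mathcal B)},\qquad D(X)\equiv(\tr X)^2-\tr X^2 . \label{Rb}
\end{equation}
To see this, let $\mu$ be the largest eigenvalue of $\mathcal B$, so that $D(\mathcal B)\ge\tr\mathcal B\,(\tr\mathcal B-\mu)$. If $\mu$ is a multiple eigenvalue, then $\mu\le\frac12\tr\mathcal B$, and (\ref{Rb}) follows from $R\le\tr\mathcal B$. If $\mu$ is simple, let $e_1$ be its eigenvector. The algebra $\mathfrak h$ acts by skew matrices commuting with $\mathcal B$, so $[\mathfrak h,e_1]=0$. Hence
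\[
B_{11}=\sum_{j,k}c_{1jk}c_{1kj}\ge-\sum_{j,k}c_{1jk}^2\ge-\frac12|c|^2 .
\]
By (\ref{A}), $R\le-\frac12\sum_{i\ge2}B_{ii}\le\tr\mathcal B-\mu\le\sqrt{D(\mathcal B)}$. This proves (\ref{Rb}).

\medskip

We turn to the dynamics. As in \cite{KD} we use the lowest order dilaton--gravity action, with matter coupled minimally to the string frame metric. With $8\pi G=1$ the field equations are
\[
R_{ab}+\nabla_a\nabla_b\phi=e^\phi T_{ab},\qquad R^a{}_a-(\nabla\phi)^2+2\Box\phi=0 .
\]
Let $\phi=\phi(t)$, and let $\rho=T_{00}$ and $S_{ij}=T_{ij}$ be the energy density and stress seen by the normal observers. In terms of the rate of change of the shifted dilaton, $\Th=\dot\phi-\theta$, we obtain
\begin{equation}
\dot\Th=|K|^2+e^\phi\rho,\qquad
\dot K-\Th K+\Ric=e^\phi S,\qquad
\Th^2+R=|K|^2+2e^\phi\rho . \label{eom}
\end{equation}
The momentum constraint is not needed for our estimates.

We make two assumptions on the matter:
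\begin{align}
\|S\|&\le\rho, \label{E1}\\
\tr S&\ge d\ga\rho\quad\text{for a constant }\ga\text{ with }-1/\sqrt d<\ga\le1/d . \label{E2}
\end{align}
The first follows from the dominant energy condition. The second bounds the mean pressure only from below, so stiffer matter satisfies it with $\ga=1/d$. For $d=3$ the examples include tilted perfect fluids whose ratio of pressure to density lies in $[\ga,1]$, kinetic gases with or without collisions ($\ga=0$), Maxwell and Yang--Mills fields ($\ga=\frac13$), and gases of strings ($\ga=-\frac13$). Mixtures are allowed, and their components may exchange energy.

The pre-big-bang branch is defined by $\Th_0>0$, which we assume throughout. By (\ref{eom}), $\Th\ge\Th_0$ at later times. We introduce a time $\tau$ with $d\tau=\Th\,dt$ and $\tau(t_0)=0$, denote $d/d\tau$ by a prime, and put
\[
x=\frac{\Th e^{-\tau}}{\Th_0},\quad L=\frac K\Th,\quad \Si=\frac\sigma\Th,\quad
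\Om=\frac{e^\phi\rho}{\Th^2},\quad s=\frac{e^\phi S}{\Th^2},\quad
U=\frac{\mathcal U}{\Th^2},\quad b=\frac{\mathcal B}{\Th^2}.
\]
We also write $\ell=\tr L$, $u=\tr U$, $\beta=\tr b$ and $r=R/\Th^2=\beta-u$. Then $\Th'/\Th=|L|^2+\Om$, and (\ref{eom}) becomes
\begin{align}
x'&=x(r-\Om)=-x(\Om+u-\beta), \label{x}\\
(xL)'&=x(s+U-b), \label{L}\\
|L|^2+2\Om&=1+r . \label{con}
\end{align}
In (\ref{x}) and (\ref{L}) the pair $(u,U)$ enters in the same way as $(\Om,s)$. By (\ref{split}) it satisfies (\ref{E1}) and (\ref{E2}) as well. Thus, apart from $b$, spatial curvature acts as one more admissible form of matter. This is an exact version of the treatment of curvature terms as walls in cosmological billiards \cite{DHN}.

The variable $x$ is the string frame analogue of volume times mean curvature. Lott \cite{lott} has used that quantity to find Kasner-like regions in vacuum, assuming among other things an integrable upper bound on $R$. In our setting such a bound can be proved.

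Put $y=xb$. Since $B_-$ is a fixed bilinear form, $b'=-Lb-bL-2(\Th'/\Th)b$. Therefore
\begin{equation}
y'=-\frac12(My+yM),\qquad M=1+\frac{\Th'}\Th+2L . \label{y}
\end{equation}
For a unit vector $e$ we have $M(e,e)=|L+e\otimes e|^2+\Om$. The inequality $|X|^2\ge(\tr X)^2/d$ then gives $M\ge(1+\ell)^2/d$, so that
\begin{equation}
(x\beta)'=-\tr(My)\le-\frac{(1+\ell)^2}{d}\,x\beta . \label{beta}
\end{equation}
Moreover, for $i\ne j$ in any orthonormal frame,
\[
M_{ii}+M_{jj}\ge\frac12|e_i\otimes e_i-e_j\otimes e_j|^2=1 .
\]
At a given time we evaluate the traces in a frame where $y$ is diagonal, with entries $y_i\ge0$. This gives
\[
D(y)'=-\sum_{i\ne j}(M_{ii}+M_{jj})\,y_iy_j\le-D(y).
\]
Hence $D(y)\le\beta_0^2e^{-\tau}$, and (\ref{Rb}) yields
\begin{equation}
xr\le\frac\delta2\,e^{-\tau/2},\qquad
\delta\equiv\begin{cases}0&\text{if all invariant metrics have }R\le0,\\ 3\beta_0&\text{otherwise.}\end{cases} \label{r}
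\end{equation}
Note that $\delta=0$ in every Bianchi type except IX \cite{wald}. Integrating (\ref{x}) gives $x\le1+\delta(1-e^{-\tau/2})$. The constraint (\ref{con}) gives $|L|\le1+r/2$. Together with (\ref{r}) these imply
\begin{equation}
x\le1+\delta,\qquad x|L|\le1+\delta . \label{xb}
\end{equation}
So far we have used only $\rho\ge0$.

Now suppose that the initial data satisfy
\begin{equation}
\theta_0>0,\qquad Q_*\equiv\ell_0+d\ga-(1-d\ga)\delta>0 . \label{init}
\end{equation}
The second condition follows from the first if $\ga\ge0$ and $\delta=0$. It also follows from the first, on any space, if $\ga=1/d$. For $Q=x(\ell+d\ga)$, Eqs.~(\ref{x}) and (\ref{L}) give
\[
Q'=x(\tr s-d\ga\Om)-(1-d\ga)xr .
\]
By (\ref{E2}) and (\ref{r}) we conclude that $Q\ge Q_*$ at all later times. With (\ref{xb}) this shows that
\begin{equation}
x(1+\ell)\ge Q_*,\qquad
1+\ell\ge\frac{Q_*}{1+\delta}+1-d\ga=\frac{1+\ell_0}{1+\delta}\ge\frac1{1+\delta}. \label{chi}
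\end{equation}
Inserting the last bound in (\ref{beta}) and integrating, we find $\int_0^\tau x\beta\,d\tau\le d(1+\delta)^2(\beta_0-x\beta)$. The matrix $E=\int_0^\tau xb\,d\tau\ge0$ therefore obeys
\begin{equation}
\tr E+x\beta\le\eps\equiv d(1+\delta)^2\beta_0 . \label{eps}
\end{equation}

We can now bound the accumulated effect of matter and curvature. Define $m\ge0$ and a symmetric matrix $w$ by
\[
m=\int_0^\tau x(\Om+u)\,d\tau,\qquad mw=\int_0^\tau x(s+U)\,d\tau ,
\]
with $w=\ga$ if $m=0$. By (\ref{split}), (\ref{E1}) and (\ref{E2}), we have $-1\le w\le1$ and $\omega\equiv\tr w/d\ge\ga$. The integrals of (\ref{x}) and (\ref{L}) are
\begin{equation}
x=1-m+\tr E,\qquad xL=L_0+mw-E . \label{sum}
\end{equation}
Combining the first with the trace of the second,
\[
x\Big(1-\frac\ell{\sqrt d}\Big)=1-\frac{\ell_0}{\sqrt d}-m(1+\sqrt d\,\omega)+\Big(1+\frac1{\sqrt d}\Big)\tr E .
\]
The left hand side is at least $x(1-|L|)\ge-x\beta/2$. Using (\ref{eps}) we obtain
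\begin{equation}
m(1+\sqrt d\,\omega)\le(1+\sqrt d\,\ga)\,\eta,\qquad
\eta\equiv\frac{1-\ell_0/\sqrt d+2\eps}{1+\sqrt d\,\ga}. \label{eta}
\end{equation}
In particular $m\le\eta$, and so $m(1-\omega)\le(1-\ga)\eta$. The function $(1+\omega)/(1+\sqrt d\,\omega)$ decreases with $\omega$, so (\ref{eta}) also gives $m(1+\omega)\le(1+\ga)\eta$. The trace-free part of (\ref{sum}) reads $x\Si-\Si_0=m(w-\omega)-E^\circ$, where $\|E^\circ\|\le\eps$. Hence
\begin{equation}
-(1+\ga)\eta-\eps\;\le\;x\Si-\Si_0\;\le\;(1-\ga)\eta+\eps . \label{two}
\end{equation}
Let $\Si_{\max}\ge0$ and $\Si_{\min}\le0$ be the extreme eigenvalues of $\Si_0$, and set
\begin{equation}
\Delta=\max\big\{\Si_{\max}-(1+\ga)\eta,\;|\Si_{\min}|-(1-\ga)\eta\big\}-\eps . \label{Delta}
\end{equation}
This number depends only on $\ga$ and on the initial geometry and dilaton velocity. Evaluating (\ref{two}) on the corresponding eigenvectors gives $\|x\Si\|\ge\Delta$. On the other hand $x|\ell|\le\sqrt d\,(1+\delta)$ by (\ref{xb}). We have thus proved the central result of this letter.

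\begin{theorem}\label{t1}
Let the matter satisfy (\ref{E1}) and (\ref{E2}), and let the initial data satisfy (\ref{init}). Then, for as long as the solution exists,
\begin{equation}
\|\sigma\|\;\ge\;\frac{\Delta}{\sqrt d\,(1+\delta)}\;|\theta| . \label{hair}
\end{equation}
In Bianchi types I to VI one has $\delta=\eps=0$.
\end{theorem}

The bound does not depend on the duration of inflation. Moreover, (\ref{con}) and $\ell_0>0$ imply $1-\ell_0/\sqrt d\le|\Si_0|^2+2\Om_0+u_0$. Near the isotropic dilaton-driven solution we therefore have
\[
\Delta=\|\Si_0\|-O(|\Si_0|^2+\Om_0+u_0+\beta_0).
\]
If a small shear is large compared with $\Om_0+u_0+\beta_0$, almost all of it survives, however the matter behaves later.

\medskip

Next we show that matter and curvature do become negligible, also for solutions which start far from a Kasner solution. In this step we need (\ref{E1}) but not (\ref{E2}).

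On a bounded range of $\tau$, Eq.~(\ref{xb}) bounds $\Th$ and $K$, and $t$ is bounded because $\Th\ge\Th_0$. Then $h$, $h^{-1}$, $\phi$, $\dot\phi$ and $\rho$ are bounded too. A solution can thus end at finite $\tau$ only if the matter model breaks down on a regular background. For statements about limits we assume that it does not, so that $\tau\to\infty$. (In general relativity, continuation criteria of this kind are proved for fluids and collisionless matter in \cite{rendall}.)

By (\ref{r}) the positive part of $xr$ is integrable. Since $x>0$, Eq.~(\ref{x}) shows that $x$ has a limit $x_\infty\ge0$ and that
\begin{equation}
\int_0^\infty x(|r|+\Om)\,d\tau\le1+2\delta . \label{int}
\end{equation}
The dilaton charge
\[
q=x(1+\ell)\propto e^{-\phi}\sqrt{\det h}\;\dot\phi
\]
obeys $q'=x(\tr s-\Om)$. By (\ref{E1}) and (\ref{int}) it has a limit $q_\infty$.

Suppose that $q_\infty\ne0$. From (\ref{con}) and (\ref{r}) we have $(x|L|)^2\le x(x+\delta/2)$, so $x_\infty=0$ would force $q_\infty=0$. Hence $x_\infty>0$, and $1+\ell$ has a non-zero limit. By (\ref{beta}), $\beta$ decays exponentially. Then (\ref{int}) shows that $\Om$ and $u=\beta-r$ are integrable. By (\ref{split}) and (\ref{E1}) so is the right hand side of (\ref{L}), and $L$ converges.

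The function $\Th^2u=\frac14|c|^2+|Z|^2+\frac12\tr B_+$ is a sum of squared norms of time-independent tensors of rank at most three. Thus $|u'|\le(6|L|+2\Th'/\Th)\,u$, where $0\le\Th'/\Th\le1+\beta$. So $u'$ is integrable as well as $u$, and $u\to0$. By (\ref{con}), $\Om$ now has a limit, which vanishes because $\Om$ is integrable. It follows that $|L|\to1$.

Finally, $\Th=\Th_0xe^\tau$ shows that $\tau=\infty$ is reached at a finite time, which we call $t=0$. There $d\Th^{-1}/dt=-|L|^2-\Om\to-1$, so $-t\Th\to1$. In summary:

\begin{theorem}\label{t2}
For any matter satisfying (\ref{E1}) the dilaton charge has a limit $q_\infty$. If $q_\infty\neq0$, the solution ends at a finite time $t=0$, and as $t\to0^-$
\[
-tK\to L_\infty,\qquad \tr L_\infty^2=1,\qquad -t\dot\phi\to1+\tr L_\infty,\qquad
t^2e^\phi\rho\to0,\qquad t^2\Ric\to0 .
\]
By (\ref{chi}), $q_\infty>0$ under the hypotheses of Theorem~\ref{t1}.
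\end{theorem}

The eigenvalues $\lambda_i$ of $L_\infty$ are the exponents of \cite{KD}, $a_i\propto(-t)^{-\lambda_i}$. The hypothesis on $q_\infty$ cannot simply be dropped. For a non-tilted fluid with $p=\ga_f\rho$ and $d\ga_f^2<1$ there is the flat matter-driven solution $L=-\ga_f$, $2\Om=1-d\ga_f^2$ \cite{GV}, on which $q\to0$.

For a non-tilted fluid with constant $\ga_f\in[-1,1]$, energy conservation reads
\begin{equation}
\Om'=-(1+\ga_f\ell+2r-2\Om)\,\Om . \label{fluid}
\end{equation}
If $\rho>0$, the limit in Theorem~\ref{t2} must therefore satisfy $1+\ga_f\sum_i\lambda_i\ge0$. It is stated in \cite{KD} that the fluid is negligible for all $\ga_f>-1$. The argument there uses $\sum_i\lambda_i>1$, whereas an upper bound on this sum is needed. The sum can be as large as $\sqrt d$, so the correct range is $\ga_f>-1/\sqrt d$. Below this value every expanding Kasner limit is anisotropic, with $\lim|\sigma|^2/\theta^2=(\sum_i\lambda_i)^{-2}-1/d\ge\ga_f^2-1/d$.

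\medskip

To illustrate Theorem~\ref{t1}, take a model of Bianchi type I to VI with $L_0=\mathrm{diag}(0.67,\,0.60,\,0.42)$, close to the exponents of the example in \cite{KD}. Allow any matter with dominant energy and non-negative mean pressure. Then $\eta\simeq0.024$ and $\Delta\simeq0.119$. The ratio $\|\sigma\|/\theta$ starts at about $0.085$ and never falls below $0.068$.

Bianchi I models also show that the criterion $\Delta>0$ is the best possible. Take Bianchi I data with $\rho_0>0$, so that $|L_0|<1$. For a number $0<\nu<1$ consider a non-tilted source with $S=\rho w$, where $w$ is the constant matrix
\begin{equation}
w=\frac1\nu\Big(\frac{1-\nu}{\sqrt d}-L_0\Big). \label{w}
\end{equation}
Sources with constant anisotropic pressure ratios were integrated in \cite{GV}. In our variables, Eqs.~(\ref{x}) to (\ref{con}) reduce to
\[
xL=L_0+(1-x)w,\qquad x'=-\frac x2\,(1-|L|^2).
\]
The momentum constraint is trivial, and energy conservation follows from the field equations. As $x$ decreases from $1$ to $1-\nu$, the matrix $L$ runs along the straight segment from $L_0$ to the isotropic point $1/\sqrt d$. On this segment $|L|<1$ except at the end point. Hence $x\to1-\nu$ and $L\to1/\sqrt d$ as $\tau\to\infty$, so that $\sigma/\theta\to0$.

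It remains to decide when this source is admissible. Suppose that (\ref{init}) holds and that $\Delta\le0$. Then $0<\eta<1$ and $-(1-\ga)\eta\le\Si_0\le(1+\ga)\eta$. The choice $\nu=\eta$ gives $w=\ga-\Si_0/\eta$. Thus $-1\le w\le1$ and $\tr w=d\ga$, as required. For arbitrary data we may instead take $\nu$ close to $1$. Then $w$ is close to $-L_0$, so that $\|w\|<1$ and $\tr w>-\sqrt d$. Together with Theorem~\ref{t1} this proves the following.

\begin{theorem}\label{t3}
Consider Bianchi I data with $\rho_0>0$ which satisfy (\ref{init}). There is a source obeying the dominant energy condition and (\ref{E2}) for which $\sigma/\theta\to0$ if and only if $\Delta\le0$. If the value $\ga=-1/\sqrt d$ is admitted in (\ref{E2}), such a source exists for all Bianchi I data with $\rho_0>0$.
\end{theorem}

The source (\ref{w}) is adjusted to the data. We now show, for the non-tilted fluid $p=\ga_f\rho$, that with a fixed source the data must be adjusted instead.

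Let $N$ be the dimension of the space of invariant metrics. The momentum constraint $\operatorname{div}\sigma=0$ is linear in $\sigma$, with coefficients rational in $h$. The dimension of its space of invariant trace-free solutions therefore takes its minimal value $n$ on an open set of metrics of full measure. For example, $n=5$ in type I, $n=3$ in type II, and $n=2$ in the other class A types. Over this set, the data $(h,\sigma,\theta,\phi,\rho)$ with $\rho>0$ for which (\ref{eom}) gives $\Th>0$ form a manifold $\mathcal D$ of dimension $N+n+3$.

Consider a solution with $q_\infty\ne0$ and $\sigma/\theta\to0$. By Theorem~\ref{t2}, $L\to\pm1/\sqrt d$. Put $\hat h=(\det h)^{-1/d}h$ and $\xi=(\det h)^{-1/d}\Th^{-2}$. Each of $u$, $\beta$ and $\xi$ either vanishes identically or has logarithmic derivative
\[
-2(\Th'/\Th+\ell/d)+O(|\Si|)\longrightarrow-2(1\pm1/\sqrt d)<-3/4 .
\]
Since $(x\Si)'=x(U-b)^\circ$, integration from infinity gives $|\Si|=O(e^{-3\tau/4})$. Hence $\hat h$ converges to a metric.

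We now use mixed components in a time-independent basis, and put $z=e^{-\tau/2}$, $\Si=zX$ and $\xi=z\zeta$. The equations of motion become (\ref{fluid}) and
\begin{align*}
\hat h'&=2z\hat hX, & X'&=\big(\tfrac12+\Om-r\big)X-\zeta\,\Ric^\circ(\hat h),\\
z'&=-\tfrac12z, & \zeta'&=-\big(\tfrac32+2r-2\Om+2\ell/d\big)\zeta ,
\end{align*}
where $r=z\zeta R(\hat h)$ and $\ell=\pm[d(1+r-2\Om-z^2\tr X^2)]^{1/2}$. This is an autonomous system of dimension $2(N-1)+3$. It is smooth near the fixed points $X=z=\zeta=\Om=0$, and our solution converges to one of them. The linearization at such a point is triangular and has the eigenvalue $\frac12$ with multiplicity at least $N-1$.

By the centre-stable manifold theorem (\cite{shub}, Theorem III.7, applied to the time-one map), all forward orbits which stay in a small neighbourhood of a fixed point lie in one $C^1$ manifold. This manifold is tangent to the sum of the generalized eigenspaces with non-positive real part. Here its dimension is at most $N+2$. It is tangent to $\partial_z$ at the fixed point, so nearby it meets each hypersurface $z=e^{-k/2}$, $k\in\mathbb N$, in a manifold of dimension at most $N+1$.

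Countably many such neighbourhoods cover the fixed points. The full state at $\tau=k$ is determined by the variables above together with $\det h$ and $\phi$, and the initial data depend smoothly on that state. The data of all the solutions considered therefore lie in countably many $C^1$ images of manifolds of dimension at most $N+3$.

\begin{theorem}\label{t4}
For a non-tilted fluid with constant $\ga_f\in[-1,1]$, the data in $\mathcal D$ for which $q_\infty\ne0$ and $\sigma/\theta\to0$ have Hausdorff codimension at least $n$. In particular, if $n\ge1$, almost all data with $q_\infty\ne0$ lead to an anisotropic Kasner limit.
\end{theorem}

\medskip

It is instructive to compare these results with potential-driven inflation. There the expansion rate tends to a constant while the shear is diluted by the growing volume. Here the same factor $e^{-\phi}\sqrt{\det h}$ governs both shear and expansion, so only the sources can change their ratio. Their total effect is limited by (\ref{eta}). Admissible matter can alter the shear only by using up the quantity $x(1-\ell/\sqrt d)$, and on the Kasner sphere near the isotropic point this quantity is of second order in the shear.

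The convergence argument also works in the Einstein frame, where it gives a statement about general relativity. Let
\[
R_{ab}=\partial_a\psi\,\partial_b\psi+\bar T_{ab},\qquad \Box\psi=0,\qquad
\bar T_{ab}=T_{ab}-\frac{T^c{}_c}{d-1}\,g_{ab},
\]
with $\psi=\psi(t)$, $\dot\psi_0\ne0$ and $\theta_0<0$. Assume that $T_{ab}$ obeys the dominant and strong energy conditions, and that it is softer than a stiff fluid, $\tr S\le d\ga_1\rho$ with a constant $\ga_1<1$. Let $\bar S$ be the spatial part of $\bar T$, and redefine
\[
\Th=-\theta,\qquad s=\frac{\bar S}{\Th^2},\qquad \Om=\tr s=\frac{d\rho-\tr S}{(d-1)\Th^2}.
\]
Both $\rho/\Th^2$ and $|s|$ are bounded by a constant times $\Om$. Equations (\ref{x}), (\ref{L}) and (\ref{y}) hold unchanged. The scalar field equation gives $\dot\psi/\Th=\kappa/x$ with a constant $\kappa\ne0$. The Raychaudhuri equation and the constraint read
\[
\frac{\Th'}\Th=|L|^2+\frac{\kappa^2}{x^2}+\frac{\bar T_{00}}{\Th^2},\qquad
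|L|^2+\frac{\kappa^2}{x^2}+\frac{2\rho}{\Th^2}=1+r .
\]
Thus $M(e,e)\ge|L+e\otimes e|^2+\kappa^2/x^2$, and (\ref{r}), (\ref{xb}) and (\ref{int}) follow as before. Since $M\ge\kappa^2/(1+\delta)^2$, the function $x\beta$ decays exponentially. The constraint gives $\kappa^2\le x(x+\delta/2)$, so $x_\infty>0$.

As in the proof of Theorem~\ref{t2}, $\Om$ and $u$ are then integrable, $L$ converges, $u\to0$, and the remaining proper time is finite. By the constraint $\rho/\Th^2$ has a limit, which vanishes by integrability. With the same proviso on the continuation of the matter, we obtain:

\begin{theorem}\label{t5}
Consider a contracting homogeneous solution of Einstein's equations with a non-constant massless scalar field $\psi(t)$. Let the remaining matter obey the dominant and strong energy conditions and $\tr S\le d\ga_1\rho$ with $\ga_1<1$. Then the solution ends after a finite time. In this limit $K/\theta$ converges, $\rho/\theta^2\to0$ and $\Ric/\theta^2\to0$. The eigenvalues $p_i$ of $\lim K/\theta$ satisfy $\sum_ip_i=1$ and $\sum_ip_i^2=1-\lim\dot\psi^2/\theta^2<1$.
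\end{theorem}

Belinskii and Khalatnikov \cite{BK} predicted that a scalar field ends the Mixmaster oscillations. Theorem~\ref{t5} shows that in homogeneous models such additional matter cannot restore them. For $d=3$ this covers tilted fluids with $0\le\ga_f<1$, collisionless gases and electromagnetic fields, in every Bianchi type and for data of any size.

For the pre-big-bang scenario the conclusion is that, when $\Delta>0$, no viscosity, free streaming or other stress compatible with (\ref{E1}) and (\ref{E2}) can solve the isotropy problem. Kunze and Durrer doubted that the back-reaction of created particles could do so. Theorem~\ref{t1} confirms this whenever the effective stress tensor satisfies these two conditions, although a renormalized quantum stress tensor need not satisfy them.

Our hypotheses exclude inhomogeneity, a dilaton potential, fields which couple directly to the dilaton (such as the antisymmetric tensor), and higher order corrections to the action. Isotropization by $\alpha'$ corrections together with a dilaton potential has been proposed in \cite{conz}. A universe which starts with $\Delta>0$ can become isotropic only through effects of this kind, or through matter which violates (\ref{E1}) or (\ref{E2}).

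\begin{thebibliography}{99}
\bibitem{wald} R. M. Wald, Phys. Rev. D {\bf 28}, 2118 (1983).
\bibitem{PBB} M. Gasperini and G. Veneziano, Astropart. Phys. {\bf 1}, 317 (1993); Phys. Rep. {\bf 373}, 1 (2003).
\bibitem{KD} K. E. Kunze and R. Durrer, {\it Anisotropic `hairs' in string cosmology}, arXiv:gr-qc/9912081.
\bibitem{chiba} T. Chiba, {\it Numerical study of inhomogeneous pre-big-bang inflationary cosmology}, arXiv:gr-qc/9902003.
\bibitem{BD} A. Buonanno and T. Damour, {\it The fate of classical tensor inhomogeneities in pre-big-bang string cosmology}, arXiv:gr-qc/0102102.
\bibitem{rin} H. Ringstr\"om, Ann. Henri Poincar\'e {\bf 2}, 405 (2001).
\bibitem{rad} K. Radermacher, {\it Orthogonal Bianchi B stiff fluids close to the initial singularity}, arXiv:1712.02699.
\bibitem{og} H. Oude Groeniger, {\it Quiescence for the exceptional Bianchi cosmologies}, arXiv:2311.05522.
\bibitem{rin2} H. Ringstr\"om, {\it On the structure of big bang singularities in spatially homogenous solutions to the Einstein non-linear scalar field equations}, arXiv:2505.00429.
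\bibitem{FRS} G. Fournodavlos, I. Rodnianski and J. Speck, J. Amer. Math. Soc. {\bf 36}, 827 (2023).
\bibitem{OPR} H. Oude Groeniger, O. Petersen and H. Ringstr\"om, {\it Formation of quiescent big bang singularities}, arXiv:2309.11370.
\bibitem{CH} A. Coley and S. Hervik, {\it Bianchi cosmologies: a tale of two tilted fluids}, arXiv:gr-qc/0406120.
\bibitem{SU} P. Sandin and C. Uggla, {\it Perfect fluids and generic spacelike singularities}, arXiv:0908.0298.
\bibitem{gan} C. Ganguly, {\it Cosmic no-hair theorems for viscous contracting Universes}, arXiv:2008.02286.
\bibitem{besse} A. L. Besse, {\it Einstein Manifolds} (Springer, Berlin, 1987).
\bibitem{DHN} T. Damour, M. Henneaux and H. Nicolai, {\it Cosmological billiards}, arXiv:hep-th/0212256.
\bibitem{lott} J. Lott, {\it Kasner-like regions near crushing singularities}, arXiv:2008.02674.
\bibitem{rendall} A. D. Rendall, {\it Global properties of locally spatially homogeneous cosmological models with matter}, arXiv:gr-qc/9409009.
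\bibitem{GV} M. Gasperini and G. Veneziano, {\it Inflation, deflation, and frame-independence in string cosmology}, arXiv:hep-th/9309023.
\bibitem{shub} M. Shub, {\it Global Stability of Dynamical Systems} (Springer, New York, 1987).
\bibitem{BK} V. A. Belinskii and I. M. Khalatnikov, Sov. Phys. JETP {\bf 36}, 591 (1973).
\bibitem{conz} P. Conzinu, G. Fanizza, M. Gasperini, E. Pavone, L. Tedesco and G. Veneziano, {\it From the string vacuum to FLRW or de Sitter via $\alpha'$ corrections}, arXiv:2308.16076.
\end{thebibliography}

\end{document}
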